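\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\sn}{S^{n-1}}
\newcommand{\kno}{\mathcal K^n_o}
\newcommand{\wt}{\widetilde}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{problem}[lemma]{Problem}

\title[The Group Invariant Dual Curvature Density Equation]
{A Short Existence Proof for the Group Invariant Dual Curvature Density Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\"or\"oczky, Kov\'acs, Mui and Zhang solved the $L_p$ dual Minkowski problem for $q>0$ and $-q^*<p<0$ when the prescribed measure has an $L^s$ density and the data are invariant under a closed subgroup of $O(n)$ that fixes only the origin. This note gives a short, self-contained proof of their theorem in full. The case-by-case estimates for dual quermassintegrals of boxes, on which the known proof rests, are replaced by a single pointwise inequality.
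\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the dual curvature density equation
\begin{equation}\label{pde}
\det\big(\nabla^2h(v)|_{v^\perp}\big)=h(v)^{p-1}F(\nabla h(v))^{n-q}f(v),\qquad v\in\sn,
\end{equation}
for the support function $h$ of a convex body $K\subset\rn$, $n\ge2$. Here $f\geq 0$ is given, and $F$ is the reciprocal of the radial function of a star body $Q$. The weak form of \eqref{pde} is the case $d\mu=\frac1nf\,dv$ of the following problem of Lutwak-Yang-Zhang \cite{LYZ18} on the $L_p$ dual curvature measure $\wt C_{p,q}$, whose definition is recalled in Section~\ref{sec-prelim}.

\begin{problem}[$L_p$ dual Minkowski problem]
For which finite Borel measures $\mu$ on $\sn$ is there a convex body $K$ with $\wt C_{p,q}(K,Q;\cdot)=\mu$?
\end{problem}

We consider $p<0<q$, where the relevant exponent is
\[
q^*=\begin{cases}
\infty&\text{if }0<q\le1,\\
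\frac{(n-1)q}{q-1}&\text{if }1<q\le n,\\
\frac q{q-n+1}&\text{if }q\ge n.
\end{cases}
\]
On $(1,\infty)$, the map $q\mapsto q^*$ is an involution that exchanges $(1,n]$ and $[n,\infty)$. The following cases of the problem are closest to our topic.
\begin{itemize}
\item $q=n$ and $-n<p<0$, without symmetry. See Chou-Wang \cite{CW06} and, for densities in $L^{n/(n+p)}$, Bianchi-B\"or\"oczky-Colesanti-Yang \cite{BBCY19}.
\item $q>0$ and $-q^*<p<0$, with even data. See Chen-Chen-Li \cite{CCL21}, who use a curvature flow.
\item All $p\neq q$, with data invariant under an irreducible group. See Shan \cite{Sha25}.
\item $p=0$, with data invariant under a group that fixes only the origin. See Shan \cite{Sha26} and B\"or\"oczky-Mui-Zhang \cite{BMZ26}.
\end{itemize}

Our aim is a simpler proof of the main result of \cite{BKMZ}, which is Theorem~1.3 there.

\begin{theo}[B\"or\"oczky-Kov\'acs-Mui-Zhang]\label{main}
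Suppose that $q>0$ and $-q^*<p<0$. Put $s=\frac1{1+p/q^*}$ if $q>1$, and take any $s>1$ if $q\le1$. Let $G\subset O(n)$ be a closed subgroup whose only fixed point is the origin. If the star body $Q$ and the non-zero finite Borel measure $\mu$ on $\sn$ are $G$-invariant, and $\mu$ has a density $f\in L^s(\sn)$, then $\mu=\wt C_{p,q}(K,Q;\cdot)$ for some $G$-invariant convex body $K$ with the origin in its interior.
\end{theo}

The difficulty lies in a Blaschke-Santal\'o-type inequality due to Chen \cite{Chen}. In \cite{Chen} and \cite[Section~4]{BKMZ}, it is deduced from the exact order of the $q$th dual quermassintegral of a box. That order depends on the position of $q$ among the integers $1,\dots,n-1$, and has a logarithmic factor at each of them. The same estimates supply the inradius bound in \cite{BKMZ}, and they are used again in \cite{BMZ26}.

We show that these estimates can be avoided altogether. For $1<r\le n$, the obvious inequality
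\begin{equation}\label{key}
|y|^{r-n}\le |y_1\cdots y_{n-1}|^{\frac{r-n}{n-1}},\qquad y\in\rn,
\end{equation}
separates the variables. If the omitted coordinate corresponds to the longest axis of the John ellipsoid, then integrating \eqref{key} gives Chen's inequality, at the critical pair of exponents, in a few lines (Lemma~\ref{BS}). Two axes of the same ellipsoid then give compactness (Lemma~\ref{max}).

The variational scheme is not new. The extremal problem, the splitting of the sphere followed by H\"older's inequality, and the averaging over $G$ are taken from \cite{BKMZ}, which builds on Huang-Lutwak-Yang-Zhang \cite{HLYZ16}. The invariant John ellipsoid appears in \cite{BMZ26}. Dominating a negative power of $|y|$ by a product of one-dimensional powers is a familiar device for Riesz potentials; our observation is that the version \eqref{key} suffices for this problem. From convexity we quote only John's theorem, the Blaschke selection theorem and the almost everywhere differentiability of convex functions. In particular, the variational formula quoted in \cite{BKMZ} is proved here as well.

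\section{Preliminaries and Dual Curvature Measures}\label{sec-prelim}

Our reference for convex bodies is Schneider \cite{Sch14}. Let $B^n$ be the Euclidean unit ball, and let $\kno$ be the class of convex bodies with the origin in their interior. We write $du$ for spherical Lebesgue measure and $\|\cdot\|_t$ for the norm of $L^t(\sn,du)$.

A star body $Q$ is a compact set, star-shaped about the origin, whose radial function $\rho_Q(x)=\max\{t\ge0:tx\in Q\}$ is positive and continuous for $x\ne0$. A body $K\in\kno$ has support function $h_K(v)=\max_{x\in K}\langle x,v\rangle$ and polar body $K^*=\{y:h_K(y)\le1\}$, so that $\rho_{K^*}=1/h_K$. In polar coordinates,
\begin{equation}\label{polar}
\|\rho_K\|_t^t=t\int_K|x|^{t-n}\,dx,\qquad t\geq1.
\end{equation}

John's theorem (see \cite[Section~10.12]{Sch14}) says that a convex body $K$ contains a unique ellipsoid $E$ of maximal volume, and that $K-z\subset n(E-z)$, where $z$ is the center of $E$. Let $G$ be as in Theorem~\ref{main} and let $K$ be $G$-invariant. By uniqueness, $G$ preserves $E$ and so fixes $z$. Thus $z=0$, and
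\begin{equation}\label{john}
-E=E\subset K\subset nE.
\end{equation}
In particular, $K\in\kno$.

Let $K\in\kno$, let $Q$ be a star body and let $q>0$. The function $1/\rho_K$ is convex and homogeneous of degree 1, so it is differentiable at almost every $u\in\sn$. For such $u$, the body $K$ has a unique exterior unit normal $\alpha_K(u)$ at $\rho_K(u)u$. The dual mixed volume and the dual curvature measure \cite{HLYZ16,LYZ18} are given by
\begin{align*}
\wt V_q(K,Q)&=\frac1n\int_{\sn}\rho_K^q\,\rho_Q^{n-q}\,du,\\
\int_{\sn}\varphi\,d\wt C_q(K,Q;\cdot)&=\frac1n\int_{\sn}(\varphi\circ\alpha_K)\,\rho_K^q\,\rho_Q^{n-q}\,du
\end{align*}
for bounded Borel functions $\varphi$. The $L_p$ dual curvature measure is
\[
d\wt C_{p,q}(K,Q;\cdot)=h_K^{-p}\,d\wt C_q(K,Q;\cdot).
\]
As functions of $K$, the quantities $\wt V_q$ and $\wt C_{p,q}$ are homogeneous of degrees $q$ and $q-p$. If $K$ and $Q$ are $G$-invariant, then $\alpha_K$ commutes with $G$, and hence $\wt C_q(K,Q;\cdot)$ is $G$-invariant.

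The next formula is from \cite{HLYZ16,LYZ18}. We prove it by the standard method for differentiating a maximum (cf.\ Danskin \cite{Dan66}).

\begin{lemma}\label{var}
For $K\in\kno$, a continuous $\varphi:\sn\to\R$ and $t\in\R$, let
\[
K_t=\{x\in\rn:\langle x,v\rangle\le e^{t\varphi(v)}h_K(v)\ \text{ for all }v\in\sn\}.
\]
Then
\[
\frac d{dt}\Big|_{t=0}\wt V_q(K_t,Q)=q\int_{\sn}\varphi\,d\wt C_q(K,Q;\cdot).
\]
\end{lemma}

\begin{proof}
Fix $u\in\sn$. By the definition of $K_t$,
\[
\frac1{\rho_{K_t}(u)}=\max_{v\in\sn}e^{-t\varphi(v)}\frac{\langle u,v\rangle}{h_K(v)}.
\]
Let $v_t$ attain this maximum. Testing the maximum at $0$ with $v_t$, and the maximum at $t$ with $v_0$, gives
\[
e^{t\varphi(v_t)}\le\frac{\rho_{K_t}(u)}{\rho_K(u)}\le e^{t\varphi(v_0)}.
\]
The maximizers at $t=0$ are the exterior unit normals at $\rho_K(u)u$, and every limit point of $v_t$ as $t\to0$ is one of them. So $v_t\to v_0=\alpha_K(u)$ for almost every $u$. Therefore the quotients $(\rho_{K_t}^q-\rho_K^q)/t$, $0<|t|\le1$, are uniformly bounded and tend to $q(\varphi\circ\alpha_K)\rho_K^q$ almost everywhere. Dominated convergence completes the proof.
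\end{proof}

\section{An Estimate for Dual Quermassintegrals}

We need Chen's inequality \cite{Chen} in the following form.

\begin{lemma}\label{BS}
Let $r>1$. If a convex body $K$ satisfies \eqref{john} for some ellipsoid $E$, then
\[
\|\rho_K\|_{r^*}\,\|\rho_{K^*}\|_r\le c_{n,r},
\]
where $c_{n,r}$ depends only on $n$ and $r$.
\end{lemma}

\begin{proof}
Since $K\subset nE$ and $K^*\subset E^*$, it suffices to treat $K=E$. Exchanging $(E,r^*)$ with $(E^*,r)$ if necessary, we may assume that $r\le n\le r^*$. Then
\[
\theta:=\frac{r-1}{n-1}=\frac r{r^*}\in(0,1].
\]
The product to be estimated is unchanged by rotations and dilations of $E$. So let $E$ have semi-axes $a_1\le\dots\le a_n=1$ along the coordinate axes, and put $D=a_1\cdots a_{n-1}$. As $|x|\le1$ on $E$ and $E\subset\prod_i[-a_i,a_i]$,
\[
\int_E|x|^{r^*-n}\,dx\le2^nD.
\]
Next, $|y|\ge|y_i|$ gives $|y|^{r-n}=(|y|^{\theta-1})^{n-1}\le\prod_{i<n}|y_i|^{\theta-1}$, which is \eqref{key}. As $E^*\subset\prod_i[-1/a_i,1/a_i]$,
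\[
\int_{E^*}|y|^{r-n}\,dy\le2\prod_{i=1}^{n-1}\int_{-1/a_i}^{1/a_i}|t|^{\theta-1}\,dt=2^n\theta^{1-n}D^{-\theta}.
\]
The lemma follows from \eqref{polar}, because $D^{1/r^*}D^{-\theta/r}=1$.
\end{proof}

\section{Existence of Invariant Solutions}

Throughout this section, the hypotheses of Theorem~\ref{main} are in force. Let $\mathcal C$ be the class of $G$-invariant convex bodies $C$ with $\wt V_q(C,Q)=1$; it contains a ball. Put
\[
\Phi(C)=\int_{\sn}h_C^p\,d\mu\quad\text{for }C\in\kno,
\qquad
\lambda=\sup_{C\in\mathcal C}\Phi(C)>0.
\]

\begin{lemma}\label{max}
The supremum $\lambda$ is attained at some $K\in\mathcal C$.
\end{lemma}

\begin{proof}
Let $s'$ be the H\"older conjugate of $s$, and let $r=|p|s'$. If $q>1$, then $r=q^*$. If $q\le1$, then we may decrease $s$ towards $1$ so that $r>1$. In both cases, $r>1$ and $q\le r^*$. Since $\rho_Q^{n-q}$ is bounded on $\sn$, H\"older's inequality shows that $\|\rho_C\|_{r^*}$ is bounded away from zero on $\mathcal C$. By Lemma~\ref{BS}, there is a constant $M$ such that
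\begin{equation}\label{bound}
\|h_C^p\|_{s'}=\|\rho_{C^*}\|_r^{|p|}\le M\qquad\text{for all }C\in\mathcal C.
\end{equation}

Choose $C_m\in\mathcal C$ with $\Phi(C_m)\to\lambda$. Let $a_m$ and $b_m$ be the lengths of the shortest and the longest semi-axis of the John ellipsoid of $C_m$, and let $e_m\in\sn$ be the direction of the latter. As $\pm b_me_m\in C_m$, we have $h_{C_m}\ge b_m^{1/2}$ outside the zone
\[
Z_m=\{v\in\sn:|\langle v,e_m\rangle|\le b_m^{-1/2}\}.
\]
Thus \eqref{bound} and H\"older's inequality give
\[
\Phi(C_m)\le b_m^{p/2}\mu(\sn)+M\Big(\int_{Z_m}f^s\,dv\Big)^{1/s}.
\]
If $b_m\to\infty$ along a subsequence, then the Lebesgue measure of $Z_m$ tends to zero, and so does the right-hand side. This contradicts $\lambda>0$. Hence $b_m\le b$ for some constant $b$.

By \eqref{john}, the body $C_m$ lies in $nbB^n$ and in an origin-symmetric slab of width $2na_m$. By the rotation invariance of $du$,
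\[
1=\wt V_q(C_m,Q)\le c\int_{\sn}\min\Big\{b,\frac{a_m}{|u_1|}\Big\}^q\,du,
\]
with $c$ independent of $m$. If $a_m\to0$ along a subsequence, then the integral tends to zero by dominated convergence. Hence $a_m\ge a$ for some $a>0$.

We have shown that $aB^n\subset C_m\subset nbB^n$. By the Blaschke selection theorem, after passing to a subsequence, $h_{C_m}\to h_K$ uniformly on $\sn$ for some $K\in\kno$, which is again $G$-invariant. Then $(1-\varepsilon_m)K\subset C_m\subset(1+\varepsilon_m)K$ with $\varepsilon_m\to0$. Both $\wt V_q(\cdot,Q)$ and $\Phi$ are monotone and homogeneous, so $\wt V_q(K,Q)=1$ and $\Phi(K)=\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $K$ from Lemma~\ref{max}, and let $\varphi:\sn\to\R$ be continuous and $G$-invariant. The bodies $K_t$ of Lemma~\ref{var} are $G$-invariant, so $\wt V_q(K_t,Q)^{-1/q}K_t\in\mathcal C$. Since $h_{K_t}\le e^{t\varphi}h_K$ and $p<0$,
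\[
\int_{\sn}e^{tp\varphi}h_K^p\,d\mu\le\Phi(K_t)\le\lambda\,\wt V_q(K_t,Q)^{p/q}\qquad\text{for all }t\in\R,
\]
with equality at $t=0$. The two outer terms therefore have the same derivative at $t=0$. By Lemma~\ref{var}, this means that
\begin{equation}\label{EL}
\int_{\sn}\varphi\,h_K^p\,d\mu=\lambda\int_{\sn}\varphi\,d\wt C_q(K,Q;\cdot).
\end{equation}

Now let $\varphi$ be any continuous function on $\sn$. Its average $v\mapsto\int_G\varphi(gv)\,dg$ with respect to the Haar probability measure of $G$ is continuous and $G$-invariant. The measures $h_K^p\,d\mu$ and $\wt C_q(K,Q;\cdot)$ are $G$-invariant, so by Fubini's theorem neither side of \eqref{EL} changes when $\varphi$ is replaced by this average. Thus \eqref{EL} holds for every continuous $\varphi$, and
\[
\mu=\lambda\,\wt C_{p,q}(K,Q;\cdot)=\wt C_{p,q}\big(\lambda^{\frac1{q-p}}K,Q;\cdot\big).\qedhere
\]
\end{proof}

\end{document}
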